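\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Reeb orbits near a symplectically degenerate maximum]{On the growth rate of Reeb orbits near a symplectically degenerate maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the closed Reeb orbits that lie entirely in an arbitrarily small neighborhood of a symplectically degenerate maximum, simple or iterated, on any contact manifold. If the return time to some transversal has a strict minimum of finite order, then for every $\epsilon>0$ there are at least $T^{2-\epsilon}$ such orbits of period at most $T$. For an analytic contact form there are at least $T^2/(\log T)^C$. The orbits are distinguished by their periods and winding numbers, and for this count the exponent $2$ is optimal. With no hypothesis on the return time, we obtain the same exponent for almost every member of a monotone family of return maps. We also prove the local Conley conjecture, in every dimension, for germs whose generating function is semi-quasi-homogeneous, or convex and of finite type.
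\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A symplectically degenerate maximum, or SDM, is a totally degenerate periodic orbit that forces the existence of many others. Hingston found this mechanism for closed geodesics \cite{Hi1} and for Hamiltonian systems on tori \cite{Hi2}. It is the heart of Ginzburg's proof of the Conley conjecture \cite{Gi}; see also \cite{Ma,BSWX}, and \cite{GHHM} for simple Reeb orbits.

Recently, Fernandes and Pering \cite[Theorem~2]{FP} treated a possibly iterated SDM on the boundary of a Liouville domain with $c_1=0$. If its homology class in the domain is non-torsion, they show that the number of simple orbits of period at most $T$ is at least of order $T/\log T$. This is the rate obtained by Bangert and Hingston \cite{BH} for closed geodesics. They also record the conjecture that every iterated SDM forces infinitely many simple orbits.

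Two questions are left open by these works. The first is \emph{where} the forced orbits are. The proofs control their actions and indices, but not their position. The assertion that every neighborhood of an SDM contains other periodic orbits is known as the local Conley conjecture; see \cite{GG2} for background and \cite{Ya} for surfaces. The second is \emph{how many} there are. On surfaces one expects quadratic growth because of the Poincar\'e--Birkhoff theorem, and Albach \cite{Al} proved quadratic growth for geodesics on $S^2$. Those methods are confined to low dimensions.

We answer both questions, in all dimensions, for a large class of SDMs: the orbits lie next to the SDM, and their growth exponent is $2$. The argument is local, so it needs no filling, no compactness, and no condition on $c_1$ or on the homology class. We do not settle the local Conley conjecture for every germ. Each result below either imposes a condition on the germ or excludes a null set of parameters, and Remark~\ref{rmk:gap} locates the remaining difficulty.

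The closest earlier local results in higher dimensions concern subharmonics converging to an equilibrium at which the Hamiltonian is superquadratic; see Rabinowitz \cite{Ra} and Felmer and Silva \cite{FS}. Part (i) of Theorem~\ref{thm:germ} is a coordinate-free statement of that kind. Our main contribution is the count.

\subsection{Main results}

Let $\gamma$ be a closed Reeb orbit, not necessarily simple, on a contact manifold of dimension $2n+1\ge3$. A small transversal disc through a point $0\in\gamma$ carries the return map $\varphi$ of $\gamma$ and the return time $\tau$. We call an SDM $\gamma$ \emph{twisted} if, for some transversal and some $c,q>0$,
\[
\tau(z)-\tau(0)\ge c|z|^q\quad\text{near }0.
\]
If the contact form and the transversal are analytic, this just says that $\tau$ has a strict local minimum, by the \L ojasiewicz inequality.

For a tubular neighborhood $U$ of $\gamma$, let $N_U(T)$ be the number of simple closed orbits of period at most $T$ contained in $U$. Orbits with the same period and the same homotopy class in $U$ are counted only once.

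\begin{maintheorem}\label{thm:reeb}
Let $\gamma$ be a twisted SDM. For every $U$ and every $\epsilon>0$,
\[
N_U(T)\ge T^{2-\epsilon}\quad\text{for all large }T.
\]
If the contact form is real analytic, then $N_U(T)\ge T^2/(\log T)^C$ for some $C$ and all large $T$.
\end{maintheorem}

In every dimension there is an analytic twisted SDM with $N_U(T)=O(T^2)$; see Example~\ref{ex:sharp}.

Theorem~\ref{thm:reeb} follows from a statement about germs, which applies equally to Hamiltonian diffeomorphisms and to energy levels that are not of contact type. Let $\varphi$ be a smooth symplectic germ at $0\in\R^{2n}$ for which the origin is an SDM. Then $d\varphi(0)$ is unipotent and the generating function $G$ of $\varphi$ has a strict minimum $G(0)=0$; see Section~\ref{sec:prelim}. Each primitive $\lambda$ of the symplectic form has an \emph{action function} $a$, defined by $da=\varphi^*\lambda-\lambda$ and $a(0)=0$. The sum of $a$ over a periodic orbit is the \emph{action} of the orbit and does not depend on $\lambda$. For a neighborhood $U$ of $0$, let $n_U(\varphi,p)$ be the number of distinct actions of the orbits of minimal period $p$ contained in $U$.

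\begin{maintheorem}\label{thm:germ}
Let the origin be an SDM of $\varphi$, let $a$ be the action function of some primitive, and fix $U$ and $\epsilon>0$. The following hold for all large primes $p$.
\begin{enumerate}[\rm(i)]
\item If $a>0$ on a punctured neighborhood of $0$, then $n_U(\varphi,p)\ge1$.
\item If $a\ge cG^m$ near $0$ for some $c,m>0$, then $n_U(\varphi,p)\ge p^{1-\epsilon}$.
\item If in {\rm(ii)} the germ is analytic, then $n_U(\varphi,p)\ge p/(\log p)^C$, with $C$ independent of $p$.
\end{enumerate}
\end{maintheorem}

The function $G$ may vanish to infinite order. The next theorem makes no assumption on the SDM at all.

\begin{maintheorem}\label{thm:ae}
Let the origin be an SDM with generating function $G$. Let $F$ be a smooth germ with vanishing $2$-jet such that $F\ge cG^m$ for some $c,m>0$; for example, $F(w)=|w|^{2m}$ for any integer $m\ge2$. Let $\varphi_t$ be generated by $G+tF$. Then for almost every $t\in[0,1]$ and every $U$,
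\[
\liminf_{K\to\infty}\frac{\log\sum_{p\le K}n_U(\varphi_t,p)}{\log K}\ge2.
\]
\end{maintheorem}

We say that $G$ is \emph{semi-quasi-homogeneous} if some linear coordinates, not necessarily symplectic, can be given positive weights with the following property. The Taylor series of $G$ consists of a polynomial $P$ of weighted degree $1$, positive away from the origin, and terms of higher weighted degree.

\begin{maintheorem}\label{thm:sqh}
If the origin is an SDM and $G$ is semi-quasi-homogeneous, then there is $\delta>0$ such that $n_U(\varphi,p)\ge p^{\delta}$ for every $U$ and all large primes $p$.
\end{maintheorem}

A smooth convex germ with $G(0)=0$ and $dG(0)=0$ has \emph{finite type} if it is not flat along any line through $0$. Schulz \cite{Sc} proved that such a germ is semi-quasi-homogeneous. This gives the following.

\begin{maincorollary}
The local Conley conjecture holds for every SDM whose generating function is convex and of finite type, and in particular whenever it is convex and analytic.
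\end{maincorollary}

The proofs have three steps. We first extend $G$ to $\R^{2n}$ and apply a $\Z_p$-equivariant minimax principle to the discrete action. This gives about $j$ orbits of period $p$ with action $O(j)$. Struwe's monotonicity trick \cite{St} shows that they spend little time where $G$ has been modified.

Next, the hypothesis of each theorem implies that every such orbit comes very close to the origin at least once.

Finally, an SDM is stable for longer than any power of the inverse energy, so one close visit keeps the entire orbit in $U$. This last step lets us take $j$ almost as large as $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions}

Write $z=(x,y)$ and $J(x,y)=(y,-x)$. Set $\lambda_0=\frac12\langle Jz,dz\rangle$ and $\omega=d\lambda_0$. Let $\varphi$ be a symplectic germ fixing $0$ with $d\varphi(0)$ unipotent. Then the midpoint $w=w(z)=\frac12(z+\varphi(z))$ is a local coordinate. Poincar\'e's \emph{generating function} is the unique germ $G$ with $G(0)=0$ and
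\[
\varphi(z)-z=J\nabla G(w).
\]
Under linear symplectic changes of coordinates it transforms by composition. The matrix $JD^2G(0)$ is nilpotent, being a Cayley transform of $d\varphi(0)$.

Differentiation shows that the action function of $\lambda_0+dg$, expressed in the coordinate $w$, is
\begin{equation}\label{eq:a}
a=\tfrac12\langle w,\nabla G\rangle-G+g\big(w+\tfrac12J\nabla G\big)-g\big(w-\tfrac12J\nabla G\big).
\end{equation}

By the Jacobson--Morozov theorem, for $0<\delta\le1$ there are symplectic matrices $T_\delta$ with
\begin{equation}\label{eq:JM}
D^2(G\circ T_\delta)(0)=\delta\,D^2G(0),\qquad \|T_\delta^{\pm1}\|\le C\delta^{-\ell},
\end{equation}
for some $C$ and $\ell$. Thus we may assume that $\|D^2G\|\le\eta$ near $0$, with $\eta$ as small as we wish.

If $G\ge0$ and $\|D^2G\|\le\eta$ on a ball about $0$, then on the ball of half the radius
\begin{equation}\label{eq:glaeser}
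|\nabla G|^2\le2\eta\,G.
\end{equation}
This is Glaeser's inequality \cite{Gl}. It follows from $0\le G(w-\nabla G/\eta)\le G-|\nabla G|^2/2\eta$.

\subsection{Symplectically degenerate maxima}

An isolated fixed point of mean index $\Delta$ is an SDM if its local Floer homology is non-zero in degree $\Delta+n$. A closed Reeb orbit is an SDM if the origin is an SDM of its return map.

An SDM has unipotent linearization. In coordinates where $d\varphi(0)$ is close to the identity, its local Floer homology is the local Morse homology of a generating function, up to a shift. Hence that function has a strict local extremum; see \cite{Gi,GG1,Ma}. With the sign conventions of \cite{FP}, which we follow, the extremum is a \emph{minimum} of $G$. The opposite sign reduces to this one on replacing $\varphi$ by $\varphi^{-1}$.

The type of generating function is immaterial here. Indeed, interpolating between two Lagrangian complements to the diagonal gives a family of generating functions whose critical points are the fixed points of $\varphi$. The origin is then uniformly isolated, and the local Morse homology is constant.

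From now on we use only the following property:
\begin{equation}\label{eq:SDM}
d\varphi(0)\text{ is unipotent, and }G>0\text{ on a punctured neighborhood of }0.
\end{equation}

\subsection{The $\Z_p$-index}

Let $p$ be an odd prime and $A$ a compact metric $\Z_p$-space. Let $\ind A$ be the least $k$ for which there is an equivariant map $A\to\CC^k\setminus\{0\}$, where $\Z_p$ acts on $\CC^k$ by scalars. Set $\ind\emptyset=0$.

The index is monotone under equivariant maps. By Tietze extension and averaging, it is subadditive, and a compact invariant subset of a representation has a closed invariant neighborhood of the same index.

If the action is free, then
\begin{equation}\label{eq:dim}
\ind A\le\dim A+1.
\end{equation}
Indeed, $A/\Z_p$ is a union of $\dim A+1$ closed sets over which the covering $A\to A/\Z_p$ is trivial, and the preimage of each has index at most $1$.

We also use the classical congruence for the degree; see \cite{KB}. Let $\Omega$ be a bounded invariant open set in a real $\Z_p$-representation $V$, and let $f\colon\overline\Omega\to V$ be equivariant with no zeros on $\partial\Omega$. Then $\deg(f,\Omega,0)$ is congruent modulo $p$ to the degree of the restriction of $f$ to the fixed subspace.

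\section{Long-time stability}

\begin{proposition}\label{prop:stab}
Assume \eqref{eq:SDM}. There is a neighborhood $U_0$ of $0$ with the following property. Fix a neighborhood $U$ of $0$ and $N>0$, and let $e>0$ be sufficiently small. Suppose that $z\in U_0$ and $G(w(z))\le e$.
\begin{enumerate}[\rm(a)]
\item For $0\le\nu\le e^{-N}$ we have $\varphi^\nu(z)\in U$ and $G(w(\varphi^\nu z))\le4e$.
\item If $\varphi$ is analytic, then $\varphi^\nu(z)\in U$ for $0\le\nu\le\exp(e^{-\kappa})$, where $\kappa>0$ depends only on $\varphi$.
\end{enumerate}
\end{proposition}

When $G\ge c|w|^q$, part (a) is a familiar consequence of formal normal forms; cf.\ \cite{Tk}. To include flat germs, we measure errors by powers of the displacement $v(z)=\varphi(z)-z$ instead of powers of $|z|$.

\subsection{Approximation by a flow}

Let $I$ be the ideal of smooth germs generated by the components of $v$. Congruences modulo $I^m$ are understood componentwise, with coefficients depending smoothly on any auxiliary parameter $t\in[0,1]$.

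\begin{lemma}\label{lem:flow}
For every $m\ge2$ there is a smooth vector field $X\in I$ with $DX(0)=\log d\varphi(0)$ whose flow $\psi^t$ satisfies $\psi^1\equiv\varphi\pmod{I^m}$.
\end{lemma}

\begin{proof}
Put $L(z)=\log d\varphi(z)$ and $\Phi_t=\int_0^t\exp(sL)\,ds$. Since $L(0)$ is nilpotent, $\Phi_1$ is invertible near $0$. Note that $Dv=\Phi_1L$.

Let $X$ be any vector field with $X\equiv\Phi_1^{-1}v\pmod{I^2}$. Then $DX\equiv L\pmod I$. The function $d(t)=\psi^t(z)-z$ solves
\[
\dot d=X(z)+B\,d,\qquad B=\int_0^1DX(z+sd)\,ds.
\]
Therefore $d\in I$, which gives $B\equiv L\pmod I$, and then $d(t)\equiv\Phi_t\Phi_1^{-1}v\pmod{I^2}$. Consequently
\begin{equation}\label{eq:first}
\psi^1\equiv\varphi,\qquad v\circ\psi^t\equiv\exp(tL)\,v\pmod{I^2}.
\end{equation}
This proves the case $m=2$.

Suppose now that $\varphi-\psi^1=R_z(v(z))$, where $R_z$ is a homogeneous polynomial map of degree $m\ge2$ depending smoothly on $z$. Replace $X$ by $X+Y_z(v(z))$, with $Y_z$ of the same kind. The difference of the two flows solves a linear equation with zero initial value. Its matrix is congruent to $L$ modulo $I$. By \eqref{eq:first}, its forcing term is congruent to $Y_z(\exp(tL)v)$ modulo $I^{m+1}$. So, modulo $I^{m+1}$, the time-one map changes by $(\mathcal L_zY_z)(v)$, where
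\[
\mathcal L_zY=\int_0^1\exp((1-t)L)\circ Y\circ\exp(tL)\,dt.
\]
The operator $\mathcal L_0$ on homogeneous polynomial maps of degree $m$ is unipotent. Hence $\mathcal L_z$ is invertible near $0$, and the choice $Y_z=\mathcal L_z^{-1}R_z$ completes the induction.
\end{proof}

In the analytic case we use the following result instead.

\begin{theorem}[Neishtadt \cite{Ne}; see \cite{GV}]\label{thm:neish}
There are $c,C>0$, depending only on the dimension, with the following property. Let $f$ be holomorphic on the complex ball of radius $4$ and real on real points, with $|f-\mathrm{id}|\le\delta\le c$. Then there is a holomorphic vector field $X$ on the ball of radius $3$, real on real points, such that $|X|\le C\delta$ and its time-one map differs from $f$ by at most $C\exp(-c/\delta)$ on the real ball of radius $2$.
\end{theorem}

\subsection{An almost conserved energy}

The vector fields above need not be Hamiltonian. They nevertheless give an almost conserved quantity.

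\begin{lemma}\label{lem:energy}
Suppose that $\|Dv\|,\|DX\|\le\frac1{10}$ on a ball about $0$ of radius at most $2$. Let $\psi^t$ be the flow of $X$, and put
\[
r=\varphi-\psi^1,\qquad r^*(z)=\max\Big\{|r(\varphi z)|,\ \max_{0\le t\le1}|r(\psi^tz)|\Big\}.
\]
There is a function $\E$ such that
\[
|\E(z)-G(w(z))|\le C_0\big(|v(z)|+|r(z)|\big)^2,\qquad|\E(\varphi z)-\E(z)|\le C_0\,r^*(z).
\]
Here $C_0$ is an absolute constant, and $z$ is any point for which the paths in the proof stay in the ball.
\end{lemma}

\begin{proof}
Let $a_0$ be the action function of $\lambda_0$. Join $z$ to $\varphi(z)$ by the path $\gamma_z(t)=\psi^t(z)+t\,r(z)$, and set
\[
\E(z)=\int_{\gamma_z}\lambda_0-a_0(z).
\]
By \eqref{eq:a}, the same expression with the straight segment in place of $\gamma_z$ equals $G(w(z))$. Since $|X(z)|\le2|\psi^1(z)-z|$, both paths have length $O(|v|+|r|)$. The symplectic area of a loop is at most the square of its length, which gives the first estimate.

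Since $\varphi^*\lambda_0-\lambda_0=da_0$, we have
\[
\E(\varphi z)-\E(z)=\int_{\gamma_{\varphi z}}\lambda_0-\int_{\varphi\circ\gamma_z}\lambda_0.
\]
These two paths have the same endpoints and bounded lengths. At time $t$, each is within $3r^*(z)$ of $\psi^{1+t}(z)$. Stokes' theorem for the linear homotopy between them gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Take $U_0$ so small that $G\circ w>0$ on $\overline U_0\setminus\{0\}$. The sets $\{G\circ w\le e\}\cap U_0$ then shrink to the origin as $e\to0$.

(a) Choose coordinates in which $\eta$ is small compared with $1/C_0$. Apply Lemma~\ref{lem:flow} with $m\ge2N+4$. Since $v\circ\varphi$ and $v\circ\psi^t$ lie in $I$, we have $r^*=O(|v|^m)$. Also $|v|=|\nabla G(w)|$. Lemma~\ref{lem:energy} and \eqref{eq:glaeser} therefore give, near $0$,
\[
\tfrac12\,G\circ w\le\E\le\tfrac32\,G\circ w,\qquad|\E\circ\varphi-\E|\le C\,(G\circ w)^{N+2}.
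\]
Initially $\E\le\frac32e$. As long as $\E\le2e$, we have $G\circ w\le4e$, and one step changes $\E$ by at most $C(4e)^{N+2}$. For small $e$, the total change in $e^{-N}$ steps is less than $e/2$. Part (a) follows by induction on $\nu$.

(b) With $T_\delta$ as in \eqref{eq:JM} and $\rho=\delta^{3\ell+1}$, conjugate $\varphi$ by $\rho T_\delta$. The resulting map $f$ has generating function $G_\delta(w)=\rho^{-2}G(\rho T_\delta w)$. On the complex ball of radius $8$ we have $\|D^2G_\delta\|\le C\delta$. Hence Theorem~\ref{thm:neish} applies to $f$ for small $\delta$, and $\|DX\|=O(\delta)$ on the ball of radius $2$ by Cauchy's estimate. Lemma~\ref{lem:energy} and \eqref{eq:glaeser} give, on the real unit ball,
\[
|\E-G_\delta\circ w|\le\tfrac12\,G_\delta\circ w+C\exp(-c/\delta),\qquad|\E\circ f-\E|\le C\exp(-c/\delta).
\]

The \L ojasiewicz inequality gives $G\ge c|w|^q$. Thus $\E\ge\delta^{q'}$ on the shell $\frac12\le|z|\le1$, for some $q'$ and all small $\delta$. Take $\delta=e^{2\kappa}$. If $\kappa$ is small enough, the rescaled initial point has norm less than $\frac12$, and there $\E=o(\delta^{q'})$. In $\exp(\delta^{-1/2})=\exp(e^{-\kappa})$ steps, $\E$ changes by $o(\delta^{q'})$. The steps have length $O(\delta)$, so the orbit can neither enter the shell nor jump over it. In the original coordinates, the unit ball is contained in $U$ for small $\delta$.
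\end{proof}

\section{The discrete action}

Fix an odd prime $p$. Let $E$ be the space of sequences $\mathbf z=(z_\nu)_{\nu\in\Z_p}$ in $\R^{2n}$, with $\Z_p$ acting by shifts. Put $w_\nu=\frac12(z_\nu+z_{\nu+1})$. For a function $H$ on $\R^{2n}$, set
\[
\A_H(\mathbf z)=Q(\mathbf z)-\sum_\nu H(w_\nu),\qquad Q(\mathbf z)=\tfrac12\sum_\nu\langle Jz_\nu,z_{\nu+1}\rangle.
\]
The critical point equations are $r_\nu+r_{\nu-1}=0$, where $r_\nu=J(z_{\nu+1}-z_\nu)+\nabla H(w_\nu)$. Since $p$ is odd, they are equivalent to
\begin{equation}\label{eq:crit}
z_{\nu+1}-z_\nu=J\nabla H(w_\nu).
\end{equation}
At a critical point,
\begin{equation}\label{eq:value}
\A_H=\sum_\nu\Big(\tfrac12\langle w_\nu,\nabla H(w_\nu)\rangle-H(w_\nu)\Big).
\end{equation}

Call a smooth family $H_s$, $s\in[0,1]$, \emph{admissible} if:
\begin{itemize}
\item $H_s\ge0$, $H_s(0)=0$ and $\partial_sH_s\ge0$;
\item $JD^2H_1(0)$ is nilpotent;
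\item $H_0(w)\ge c|w|^4$ for some $c>0$ and all large $|w|$.
\end{itemize}
Write $\A_s=\A_{H_s}$ and $D_s(\mathbf z)=\sum_\nu\partial_sH_s(w_\nu)$. For an integer $1\le j\le p/4$ and any $\theta>0$, put
\begin{equation}\label{eq:b}
\mu=\tan\frac{\pi j}p\le\frac{4j}p,\qquad b=p\,\sup_{w=(x,y)}\Big(\mu\,(\theta x_1^2+\theta^{-1}y_1^2)-H_0(w)\Big).
\end{equation}

The next proposition combines Benci's pseudo-index \cite{Be}, whose $\Z_p$ version was used for subharmonics by Tarantello \cite{Ta}, with Struwe's trick \cite{St}.

\begin{proposition}\label{prop:minimax}
Let $H_s$ be admissible and $R\ge2$. For all $s$ outside a set of measure at most $1/R$, the sets
\[
K_c=\{\mathbf z:\ d\A_s(\mathbf z)=0,\ \ \A_s(\mathbf z)=c,\ \ D_s(\mathbf z)\le5Rb\}
\]
satisfy $\sum_{0<c\le b}\ind K_c\ge j/2$.
\end{proposition}

\begin{proof}
After a linear symplectic change of coordinates, we may assume that $\theta=1$.

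\textbf{Step 1.} \emph{Linking.} Identify $(\R^{2n},J)$ with $\CC^n$ and write $z_\nu=\sum_{|m|<p/2}\zeta_m\exp(2\pi im\nu/p)$. Then
\[
\sum_\nu|w_\nu|^2=p\sum_m\cos^2\tfrac{\pi m}p\,|\zeta_m|^2,\qquad Q=p\sum_m\tan\tfrac{\pi m}p\,\cos^2\tfrac{\pi m}p\,|\zeta_m|^2.
\]
Split $E=E^-\oplus E^0\oplus E^+$ according to the sign of $m$. The fixed subspace is $E^0$, and $\A_s\le0$ on it. Let $E_j\subset E^+$ consist of the modes $1\le m\le j$ with $\zeta_m\in\CC\times\{0\}$. By \eqref{eq:b},
\[
\A_s\le b\quad\text{on }V=E^-\oplus E^0\oplus E_j.
\]

As in \eqref{eq:JM}, choose a symplectic matrix $T$ with $\|D^2(H_1\circ T)(0)\|<\tan(\pi/p)$. The Hessian of $\A_1$ at $0$ is positive definite on the invariant subspace $W=TE^+$. So $\A_s\ge\A_1>0$ on a small sphere $S=\{\mathbf z\in W:|\mathbf z|=\rho\}$. Since $Q$ is positive definite on $W$, this subspace is complementary to $E^-\oplus E^0$. Let $\pi$ be the projection onto $E^-\oplus E^0$ along $W$.

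Fix a closed ball $\mathbb B$ about $0$, of radius greater than $\rho$, outside which $\A_0<0$. Let $\mathcal H$ be the group of equivariant homeomorphisms of $E$ that are the identity on $E^0$ and outside $\mathbb B$. For a compact invariant set $A$, define
\[
\ind^*A=\min_{h\in\mathcal H}\ind\big(h(A)\cap S\big).
\]
This number is invariant under $\mathcal H$. For a bounded invariant open set $O$, subadditivity gives $\ind^*(A\setminus O)\ge\ind^*A-\ind\overline O$.

We claim that $\ind^*(V\cap\mathbb B)\ge j$. Given $h\in\mathcal H$, put
\[
\Omega=\{\mathbf z\in V:|h(\mathbf z)|<\rho\}\subset\mathbb B,\qquad Z=\{\mathbf z\in\partial\Omega:\pi h(\mathbf z)=0\}.
\]
Then $h(Z)\subset h(V\cap\mathbb B)\cap S$. Suppose that $\ind Z<j$. Composing with $(u_m)\mapsto(u_m^m)$ gives an equivariant map $g\colon Z\to E_{j-1}\setminus\{0\}$. Extend it equivariantly to $g\colon\overline\Omega\to E_{j-1}$.

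The map $\pi h+g$ has no zeros on $\partial\Omega$. It takes values in a proper subspace of $V$, so its degree is $0$. On $E^0$ it is the identity, so its degree is $1$ modulo $p$. This contradiction proves the claim.

\textbf{Step 2.} \emph{Minimax values.} For $1\le k\le j$, set
\[
c_k(s)=\inf_{\ind^*A\ge k}\ \max_A\A_s.
\]
By Step 1, $0<c_1\le\dots\le c_j\le b$. Each $c_k$ is non-increasing in $s$, so $\int_0^1\sum_k|c_k'|\,ds\le jb$. Hence, for $s$ outside a set of measure at most $1/R$, all the derivatives exist and $\sum_k|c_k'(s)|\le Rjb$.

Fix such an $s\in(0,1)$. Call $k$ \emph{good} if $|c_k'(s)|\le2Rb$. At least $j/2$ indices are good.

\textbf{Step 3.} \emph{Multiplicity.} It remains to prove the following: if $k\le k'$, the index $k'$ is good, and $c_k(s)=c_{k'}(s)=c$, then $\ind K_c\ge k'-k+1$.

Suppose not. Choose an invariant open set $O\supset K_c$ with $\ind\overline O\le k'-k$. For small $\sigma>0$, choose $A_\sigma$ with $\ind^*A_\sigma\ge k'$ and
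\[
\A_s\le\A_{s-\sigma}\le c+(2R+1)b\sigma\quad\text{on }A_\sigma.
\]
On the set $Y_\sigma=\{\mathbf z\in A_\sigma\setminus O:\A_s\ge c-b\sigma\}$ we have $(\A_{s-\sigma}-\A_s)/\sigma\le(2R+2)b$. As $\sigma\to0$, the sets $Y_\sigma$ therefore accumulate only on the compact set
\[
Y=\{\A_s=c,\ D_s\le(2R+2)b\}\setminus O,
\]
which contains no critical points.

Let $h\in\mathcal H$ be the time-one map of $-\chi(\A_s)\nabla\A_s$, where $\chi\ge0$ vanishes below $c/2$ and equals $1$ near $c$. Then $\A_s\circ h\le\A_s$ everywhere, and $\A_s\circ h<c$ on a neighborhood of $Y$. For small $\sigma$ it follows that $\max\A_s<c$ on $h(A_\sigma\setminus O)$. This set has $\ind^*\ge k$, which contradicts $c_k(s)=c$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that every element of the sets $K_c$, $0<c\le b$, is an orbit of $\varphi$ contained in $U$, and that $H_s=G$ near its midpoints. Then $n_U(\varphi,p)\ge j/(4n+2)$.
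\end{lemma}

\begin{proof}
These orbits are not constant because $c>0$, so their minimal period is $p$. Their action is $c$, by \eqref{eq:a} and \eqref{eq:value}. The map $\mathbf z\mapsto z_0$ embeds $K_c$ in $\R^{2n}$. Thus $\ind K_c\le2n+1$ by \eqref{eq:dim}, and at least $j/(4n+2)$ of the sets $K_c$ are non-empty.
\end{proof}

\section{Proof of the main theorems}

We prove Theorem~\ref{thm:germ} first, and then Theorems~\ref{thm:reeb}, \ref{thm:ae} and~\ref{thm:sqh}. Constants $C$ are independent of $p$ and $j$.

\subsection{Proof of Theorem~\ref{thm:germ}}

\begin{proof}
\textbf{Step 1.} \emph{The extension.} Choose coordinates and a closed ball $B$ about $0$ such that $|\nabla G(w)|\le|w|$ on $B$, both $G$ and $a$ are positive on $B\setminus\{0\}$, and the hypothesis on $a$ holds on $B$. Here $a$ is regarded as a function of $w$. Choose $e_0>0$ with $G>3e_0$ on $\partial B$.

Let $\beta$ be a smooth, concave, non-decreasing function with $\beta(t)=t$ for $t\le0$, and constant for $t\ge e_0$. Let $f\ge0$ be a smooth radial function that vanishes on $B$ and equals $|w|^4$ at infinity. Set
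\begin{equation}\label{eq:ext}
H_s=(1+s)e_0+\beta\big(G-(1+s)e_0\big)+f,
\end{equation}
where the middle term is extended by a constant outside $B$.

This family is admissible, and $H_s=G$ on $B\cap\{G\le e_0\}$. Define $u=\partial_sH_s/e_0\in[0,1]$. On $B$ we have $H_s\le G$ and $\nabla H_s=(1-u)\nabla G$. Outside $B$ we have $u=1$ and $\nabla H_s$ is radial.

In particular $|\langle J\nabla H_s(w),w\rangle|\le|w|^2$ everywhere. So every solution of \eqref{eq:crit} satisfies $\langle z_\nu,w_\nu\rangle\ge\frac12|w_\nu|^2$, and hence
\begin{equation}\label{eq:nojump}
|w_\nu|\le2|z_\nu|.
\end{equation}
After shrinking $U$, independently of $s$ and $p$, we conclude that whenever $z_\nu\in U$, we have $H_s=G$ near $w_\nu$ and $z_{\nu+1}=\varphi(z_\nu)$.

Take $\theta=1$ in \eqref{eq:b}. The set $\{H_0\le\mu|w|^2\}$ shrinks to the origin as $\mu\to0$. Thus
\begin{equation}\label{eq:small}
b=o(j)\quad\text{as }j/p\to0.
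\end{equation}

\textbf{Step 2.} \emph{A bound on the action function along the orbit.} Apply Proposition~\ref{prop:minimax} with $R=2$, and let $\mathbf z\in K_c$ with $0<c\le b$. Then $\sum_\nu u(w_\nu)\le10b/e_0$.

Write the given primitive as $\lambda_0+dg$ near $0$, with $g$ smooth and compactly supported; we may assume that this was done before choosing $B$. Let $a_s$ be the right-hand side of \eqref{eq:a} with $H_s$ in place of $G$. Along $\mathbf z$ the terms containing $g$ telescope, so \eqref{eq:value} gives
\[
\sum_\nu a_s(w_\nu)=c\le b.
\]
On $B$ we have $a_s\ge a-Cu$, because $H_s\le G$, $|\nabla H_s-\nabla G|\le Cu$, and $g$ is Lipschitz. Outside $B$ the function $a_s$ is bounded below and $u=1$.

Let $\bar a$ equal $a$ on $B$ and $1$ elsewhere. We have shown that $\bar a\le a_s+Cu$ on all of $\R^{2n}$. Summing along $\mathbf z$ yields
\begin{equation}\label{eq:key}
\sum_\nu\bar a(w_\nu)\le Cb.
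\end{equation}

\textbf{Step 3.} \emph{Confinement.} For (i), take $j=1$. By \eqref{eq:small} and \eqref{eq:key}, all the $w_\nu$ tend to $0$ uniformly as $p\to\infty$. Hence so do the $z_\nu$, and Lemma~\ref{lem:count} applies.

For (ii) and (iii), \eqref{eq:key} gives an index, say $\nu=0$, with $\bar a(w_0)\le Cj/p$. When $j/p$ is small, this means that $w_0\in B$ and
\[
G(w_0)\le e:=(Cj/p)^{1/m}.
\]
In case (ii), take $j=\lceil p^{1-\epsilon/2}\rceil$, with $\epsilon<1$, and $N>2m/\epsilon$. Then $p\le e^{-N}$ for large $p$. In case (iii), take $j=\lceil p/(\log p)^L\rceil$ with $L>m/\kappa$. Then $p\le\exp(e^{-\kappa})$ for large $p$.

In both cases, Proposition~\ref{prop:stab} shows that $\varphi^\nu(z_0)\in U$ for $0\le\nu\le p$. By Step 1 and induction on $\nu$, we get $z_\nu=\varphi^\nu(z_0)$. Lemma~\ref{lem:count} now gives $n_U(\varphi,p)\ge j/(4n+2)$, which proves both parts.
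\end{proof}

\subsection{Proof of Theorem~\ref{thm:reeb}}

\begin{proof}
The restriction $\lambda$ of the contact form to the transversal satisfies $\varphi^*\lambda-\lambda=d\tau$. So its action function is $a=\tau-\tau(0)$. Since $G=O(|z|^2)$, the twisting condition gives $a\ge cG^{q/2}$, and Theorem~\ref{thm:germ}(ii) applies. If the form is analytic, project along the flow to an analytic transversal. There $\varphi$ is analytic and $\lambda$ becomes a smooth primitive, so Theorem~\ref{thm:germ}(iii) applies.

Let $\gamma$ be the $k$-th iterate of a simple orbit. An orbit of $\varphi$ of minimal period $p$ and action $c$, close enough to $0$, gives a closed Reeb orbit in $U$. This orbit winds $kp$ times around $U$ and has period $p\tau(0)+c\le2p\tau(0)$. For $p>k$, the underlying simple orbit winds $k'p$ times, for some divisor $k'$ of $k$. Its winding number and period therefore determine $p$ and $c$. Hence, for a small neighborhood $U'$ of $0$ in the transversal,
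\[
N_U(T)\ge\sum_{k<p\le T/2\tau(0)}n_{U'}(\varphi,p),
\]
where the sum is over primes. Both estimates follow from the prime number theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}

\begin{proof}
Every $\varphi_t$ satisfies \eqref{eq:SDM}. Choose coordinates and a ball $B$ on which $G>0$ away from $0$, $F\ge cG^m$, and $|\nabla(G+tF)|\le|w|$ for all $t\in[0,1]$. Let $\chi$ be a radial cut-off function supported in $B$ and equal to $1$ near $0$. With $f$ as in \eqref{eq:ext}, the family
\[
H_t=\chi\,(G+tF)+(1-\chi)(1+t)+f
\]
is admissible. It satisfies \eqref{eq:nojump} and \eqref{eq:small} for the same reasons as before. Moreover $\partial_tH_t=\chi F+1-\chi$ is bounded away from zero outside any neighborhood of the origin.

Fix $\epsilon\in(0,1)$. Apply Proposition~\ref{prop:minimax} with $j=\lceil p^{1-\epsilon}\rceil$ and $R=p^{\epsilon/2}$. Let $\Sigma_p$ be the exceptional set of parameters; its measure is at most $p^{-\epsilon/2}$.

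If $t\notin\Sigma_p$, every $\mathbf z\in K_c$ has a midpoint at which $\partial_tH_t\le5Rb/p\le Cp^{-\epsilon/2}$. This midpoint is close to $0$, and there $G+tF\le Cp^{-\epsilon'}$ for a fixed $\epsilon'>0$. We apply Proposition~\ref{prop:stab}(a) to $\varphi_t$, as in Step 3 above, and obtain
\[
n_U(\varphi_t,p)\ge p^{1-\epsilon}/(4n+2)\quad\text{whenever }t\notin\Sigma_p\text{ and }p\ge p_0(t,U,\epsilon).
\]

By Markov's inequality, the set of $t$ that lie in $\Sigma_p$ for more than half of the primes in $[2^r,2^{r+1}]$ has measure at most $2^{1-r\epsilon/2}$. By the Borel--Cantelli lemma, almost every $t$ belongs to only finitely many of these sets. For such $t$ and large $K$,
\[
\sum_{p\le K}n_U(\varphi_t,p)\ge cK^{2-\epsilon}/\log K.
\]
Letting $\epsilon\to0$ along a sequence finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqh}}

\begin{proof}
\textbf{Step 1.} \emph{Symplectic weights.} We first arrange that the weighted coordinates are Darboux coordinates.

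Every complete flag $V_1\subset\dots\subset V_{2n}$ has an adapted basis that is a Darboux basis up to order. Indeed, let $v_1$ span $V_1$, let $k$ be minimal with $\omega(v_1,V_k)\ne0$, and take $v_k\in V_k$ with $\omega(v_1,v_k)=1$. Each $V_i$ is the sum of its intersections with $\langle v_1,v_k\rangle$ and with the symplectic complement of this plane. We can therefore proceed by induction.

Apply this to a refinement of the flag whose members are defined by the vanishing of all coordinates of weight above a given number. Each old coordinate is then a combination of new coordinates of equal or higher weight, and the part of equal weight is invertible. So $G$ remains semi-quasi-homogeneous.

Let $\alpha_l$ and $\beta_l$ be the weights of $x_l$ and $y_l$, and put $\sigma_l=\alpha_l+\beta_l$. We may assume that $\sigma:=\sigma_1$ is the largest of the $\sigma_l$. We claim that $\sigma<1$.

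Since $P$ is positive on each axis, all weights are at most $\frac12$. The matrix $S=D^2G(0)$ is non-negative, and its image is spanned by the axes of weight $\frac12$. As $JS$ is nilpotent, $0=\operatorname{tr}(JS)^2=-\|S^{1/2}JS^{1/2}\|^2$ in the Hilbert--Schmidt norm. Hence this image is isotropic, which proves the claim.

\textbf{Step 2.} \emph{Rescaling.} Fix a small $\delta>0$. Put $j=\lceil p^{2\delta}\rceil$ and define $e$ by
\[
e^{1-\sigma}=j^2/p.
\]
If $\delta$ is small enough, then $e\le p^{-1/2}$ for large $p$, and $j^2e^{\sigma-\sigma_l}\to0$ whenever $\sigma_l<\sigma$. All limits below are taken as $p\to\infty$.

Let $M_e$ multiply $x_l$ by $e^{\alpha_l}$ and $y_l$ by $e^{\beta_l}$. Then $G_e=e^{-1}G\circ M_e$ converges to $P$ in $C^2$ on compact sets. Fix a ball $B$ containing $\{P\le4\}$ in its interior. Let $\widehat H_s$ be the extension \eqref{eq:ext} of $G_e$, with $e_0=1$, and set $H_s=e\,\widehat H_s\circ M_e^{-1}$. This family is admissible. Write $u=\partial_sH_s/e$.

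Take $\theta=e^{\beta_1-\alpha_1}$ in \eqref{eq:b}. Since $\mu e^{\sigma-1}\le4/j$,
\[
b\le pe\,\sup_w\Big(\frac4j|w|^2-\widehat H_0(w)\Big)=o(pe).
\]
Apply Proposition~\ref{prop:minimax} with $R=2$. Every $\mathbf z\in K_c$ with $0<c\le b$ satisfies
\begin{equation}\label{eq:o}
\A_s(\mathbf z)=o(pe),\qquad\sum_\nu u(w_\nu)=o(p).
\end{equation}
In particular, some midpoint lies in $M_eB$.

In fact all midpoints do. In the rescaled coordinates, \eqref{eq:crit} reads
\[
z_{\nu+1}-z_\nu=\Theta J\nabla\widehat H_s(w_\nu),
\]
where $\Theta$ multiplies the $l$-th coordinate plane by $e^{1-\sigma_l}\to0$. If $w_\nu\in B$, the step is short, and it vanishes when $w_\nu$ is near $\partial B$. So both of its endpoints lie in $B$. If $w_\nu\notin B$, the step is orthogonal to $w_\nu$, so both of its endpoints lie outside $B$. Consecutive steps share an endpoint, and the assertion follows.

\textbf{Step 3.} \emph{A virial identity.} We return to the original coordinates. The increment of $x_ly_l$ along one step equals $y_l\,\partial_{y_l}H_s-x_l\,\partial_{x_l}H_s$ at the midpoint. Summing over the closed orbit, we get
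\[
A_l:=\sum_\nu(x_l\,\partial_{x_l}H_s)(w_\nu)=\sum_\nu(y_l\,\partial_{y_l}H_s)(w_\nu),\qquad Q(\mathbf z)=\sum_lA_l.
\]
Here $A_l$ is the signed area of the projection of the orbit to the $l$-th plane. It is bounded by the product of the total variations of $x_l$ and $y_l$. If $\sigma_l<\sigma$, this gives
\[
|A_l|\le Cp^2e^{2-\sigma_l}=Cpe\cdot j^2e^{\sigma-\sigma_l}=o(pe).
\]

Let $Z=\sum_l(\alpha_lx_l\partial_{x_l}+\beta_ly_l\partial_{y_l})$. On $M_eB$ we have $G=O(e)$ and $H_s\le G$. Euler's identity for $P$ gives $ZH_s=(1-u)(G+o(e))$ there. Using \eqref{eq:o} twice, we find
\begin{align*}
\sum_\nu G(w_\nu)&=\sum_\nu ZH_s(w_\nu)+o(pe)=\sum_l\sigma_lA_l+o(pe)\\
&=\sigma\,Q(\mathbf z)+o(pe)\le\sigma\sum_\nu G(w_\nu)+o(pe).
\end{align*}
Since $\sigma<1$, we conclude that $\sum_\nu G(w_\nu)=o(pe)$. Hence some midpoint, say $w_0$, satisfies $G(w_0)\le e/8$.

\textbf{Step 4.} \emph{Confinement.} Since $p\le e^{-2}$, Proposition~\ref{prop:stab}(a) shows that the first $p$ midpoints of the $\varphi$-orbit of $z_0$ lie in $\{G\le e/2\}\subset M_eB$, where $H_s=G$. The map $w\mapsto w-\frac12J\nabla H_s(w)$ is injective on $M_eB$, since it is $C^1$-close to the identity in the rescaled coordinates. By induction, $z_\nu=\varphi^\nu(z_0)\in U$ for all $\nu$. Lemma~\ref{lem:count} gives $n_U(\varphi,p)\ge j/(4n+2)\ge p^\delta$.
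\end{proof}

\section{Examples and sharpness}

\begin{ex}\label{ex:sharp}
Let $h=\frac12\sum_l\alpha_l(x_l^2+y_l^2)$, with $\alpha_l>0$ rationally independent. On $S^1\times B$, where $B$ is a small ball, consider the contact form $(1-h^2)\,dt+\lambda_0$. The return map of the core circle is the time-one map of $h^2$, and $\tau=1+h^2$. So the core is an analytic twisted SDM.

The return map rotates the $l$-th plane by the angle $2\alpha_lh$. A periodic point therefore lies in a single coordinate plane, and the points of period $k$ form $O(k)$ circles. The period of the Reeb orbits is constant on each circle. Hence $N_U(T)=O(T^2)$, and the exponents in Theorems~\ref{thm:reeb} and~\ref{thm:germ} cannot be raised.
\end{ex}

\begin{ex}
For the primitive $\lambda_0$ we have $a=\frac12\langle w,\nabla G\rangle-G$. The inequality $a\ge cG$ holds near $0$, and so Theorem~\ref{thm:germ}(ii) applies, in each of the following cases.
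\begin{itemize}
\item The first non-zero homogeneous term of $G$ is positive definite and has degree at least $4$.
\item $G$ is a sum of squares of monomials of degree at least $2$, with positive coefficients and an isolated zero.
\item $G=\exp(-1/F)$, where $F$ is smooth, $F(0)=0$, $F\ge c|w|^q$ and $\langle w,\nabla F\rangle\ge cF$. Here $\varphi$ is tangent to the identity to infinite order.
\end{itemize}
\end{ex}

\begin{ex}
Let $P=\frac12|y|^2+V(x)$, where $V$ is positive definite and homogeneous of degree $d\ge4$. Let $G$ equal $P$ plus terms of higher weight. This is the simplest type of SDM arising in Lagrangian systems; cf.\ \cite{BH}. Taking $g=\frac{d-2}{2(d+2)}\langle x,y\rangle$ in \eqref{eq:a} gives
\[
a=\frac{d-2}{d+2}\,P+o(P).
\]
So Theorem~\ref{thm:germ}(ii) applies, although $d\varphi(0)$ is not the identity.
\end{ex}

\begin{remark}\label{rmk:gap}
For an arbitrary SDM, Proposition~\ref{prop:minimax} still gives orbits of the extension \eqref{eq:ext} with small mean action along which $u$ is small on average. We cannot exclude that these orbits run along the edge of the modified region, following invariant sets of $\varphi$ with zero mean action. The extra hypotheses in our theorems serve only to rule this out. Doing so for every germ would prove the local Conley conjecture in full.
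\end{remark}

\end{document}
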